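\documentclass[aps,prb,twocolumn]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eps{\epsilon}
\def\half{\frac{1}{2}}
\def\q{{\bf q}}
\def\r{{\bf r}}
\def\n{{\bf n}}
\def\m{{\bf m}}
\def\calC{{\cal C}}
\def\calN{{\cal N}}
\def\calK{{\cal K}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}
\def\ax{\eps_{\rm ax}}

\title{Optimal expansion of the renormalized dispersion in lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many parameters are needed to represent the exact renormalized dispersion $\eps(\q)$ of reflection-positive lattice models, such as the $\phi^4$ theory on a hypercubic lattice of dimension $d\geq 3$, at any coupling and up to the critical point. To reach a relative accuracy $\delta$ at all momenta above $\kappa$, the circular harmonics used in the non-perturbative renormalization group require at least of order $\kappa^{-d}$ coefficients when the anomalous dimension is nonzero. We construct an expansion with $O(\ln\frac{1}{\kappa}\ln\frac{1}{\delta}+\ln^d\frac{1}{\delta})$ coefficients and prove that neither term can be reduced for this class of models. As $\kappa\to0$, the minimal number of parameters per unit of $\ln(1/\kappa)$ tends to $\frac{2}{\pi^2}\ln\frac{4}{\delta}+O(\delta^2)$, whatever the dimension. No truncation of the effective action is made.
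\end{abstract}

\maketitle

\section{Introduction}

The non-perturbative renormalization group (NPRG) computes the effective action of a strongly fluctuating system by following it as an infrared regulator is removed.\cite{Wetterich93} (See Ref.~\onlinecite{Review} for a review.) In continuum models, there are now accurate schemes that keep the full momentum dependence of the 2-leg vertex.\cite{BMW} They benefit from rotation invariance, which leaves a single momentum variable.

On a lattice the 2-leg vertex depends on $d$ variables. Dupuis and Sengupta\cite{DS} obtained the renormalized dispersion of the lattice $\phi^4$ theory from a truncated effective action, and made the calculation tractable by keeping the circular harmonics $\cos(nq_\nu)$ with $n\leq L$. They argued that this expansion cannot resolve momenta below $1/L$, so that the anomalous dimension has to be computed separately. Later lattice schemes give accurate phase diagrams\cite{Machado10,Rancon11} with simple forms of the dispersion. We know of no finite representation of the lattice dispersion whose error has been bounded uniformly up to the critical point.

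The corresponding problem in one variable is well understood. Functions of a Matsubara frequency can be expanded in bases whose size is logarithmic in both the range of scales and the accuracy,\cite{IR,DLR} and relative error bounds are known for functions with a positive spectral representation.\cite{BBL} The extremal problems behind these results go back to Zolotarev and Akhiezer.\cite{Akhiezer,Pinkus} Applied to each lattice direction in turn, such methods would use about $[\ln(1/\kappa)\ln(1/\delta)]^d$ coefficients for an accuracy $\delta$ at momenta above $\kappa$. One may hope to do better, since lattice anisotropy is irrelevant at long distance.\cite{CPRV} Qiu\cite{Qiu} has recently deduced from reflection positivity that scaling limits of two-point functions on the cubic lattice are isotropic. That theorem gives no rate, and hence no error bound at finite momentum.

In this paper, we find the size of the best possible representation. We first establish analytic properties of the exact dispersion which hold at finite lattice spacing, with constants independent of the model. From these we derive: i) an expansion in ``elliptic harmonics'', which directly replaces the circular one; ii) a shell expansion, in which the critical region costs no more than a function of a single variable; iii) lower bounds, valid for linear and nonlinear schemes, which show that the shell expansion has the optimal order in both $\kappa$ and $\delta$, and the optimal constant as $\kappa\to0$. The main results are Eqs.~(\ref{main1}) and (\ref{main2}).

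\section{Exact dispersion of lattice models}

\subsection{General method}
\label{sec_method}

The models of interest are defined on a hypercubic lattice with $d\geq3$ and unit spacing by
\beq
S[\phi]=\half\sum_\q\phi_{-\q}\,\eps_0(\q)\,\phi_\q+\sum_\r V(\phi_\r),
\label{action}
\eeq
where
\beq
\eps_0(\q)\equiv E=\sum_{\nu=1}^d x_\nu,\qquad x_\nu=2-2\cos q_\nu .
\eeq
Our main example is $V=v\phi^2/2+u\phi^4/4!$ with arbitrary $u>0$. The effective action obeys\cite{Wetterich93}
\beq
\partial_k\Gamma[M]=\half{\rm Tr}\bigl\{\partial_kR\,(\Gamma^{(2)}[M]+R)^{-1}\bigr\}.
\label{flow}
\eeq
We take a momentum-independent regulator, $R=k^2$, which causes no ultraviolet problem on a lattice. The regulated model is then again of the form (\ref{action}). Since $R$ drops out at $k=0$, our results for the physical dispersion do not depend on this choice. In a uniform field $M$, the connected propagator is $G=(\Gamma^{(2)}+R)^{-1}$ and the dispersion is
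\beq
\eps(\q)=\frac{1}{G(\q)}-\frac{1}{G(\q=0)} .
\label{epsdef}
\eeq
Its dependence on $k$ and $M$ is retained but not indicated.

We denote by $\calC$ the set of all dispersions (\ref{epsdef}) obtained from a real, nonzero $G(\r)$ with three properties.

(a) $G(\r)$ has the symmetry of the lattice and is absolutely summable.

(b) If $\vartheta$ is the reflection in one of the planes $r_1=0$, $r_1=-\half$ or $r_1+r_2=0$, the matrix $G(\r-\vartheta\r')$, with $\r,\r'$ in a closed half-space bounded by that plane, is positive semidefinite.

(c) $\eps(\q)\neq0$ for $\q\neq0$.

These properties are standard for the $\phi^4$ theory in the disordered phase or in a nonzero external field.\cite{FILS,FFS} Reflection positivity (b) holds in any volume symmetric about the plane, and by the Griffiths inequalities the thermodynamic limit with free boundaries does not depend on the shape of the volume. The FKG inequality gives $G(\r)\geq0$, strictly for neighboring sites, whence (c). Summability is the finiteness of the susceptibility, which in a field follows from the GHS inequality. The same applies to the Ising model. Property (b) also holds for on-site observables of multicomponent versions of (\ref{action}) in a unique Gibbs state.

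Our error bounds are uniform over $\calC$ and involve fixed finite sets of basis functions. They therefore carry over to pointwise limits of $\ln\eps$, and in particular to the limit $k\to0$ at the critical point. Throughout, $0<\kappa\leq1$ and $0<\delta\leq1/10$, and unspecified constants in estimates depend only on $d$.

\subsection{Analytic properties}

Two properties of every $\eps\in\calC$ are derived in Appendix~\ref{app_analytic}. First, if $x_2,\dots,x_d$ are fixed and $y$ is the largest of them,
\beq
\ln\eps={\rm const}+\int_y^\infty ds\,\chi(s)\left(\frac{1}{1+s}-\frac{1}{x_1+s}\right)
\label{phase}
\eeq
with $0\leq\chi\leq1$. Thus $|\im\ln\eps|\leq\pi$ in the cut $x_1$ plane, and
\beq
0\leq\frac{\partial\ln\eps}{\partial x_1}\leq\frac{1}{x_1+y}
\label{slope}
\eeq
for real momenta. With $y$ replaced by zero, (\ref{phase}) follows from the usual transfer-matrix representation.\cite{Sokal82}

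The second property concerns the level sets of $\eps_0$. Fix $x_3,\dots,x_d$ and $X=x_1+x_2\in(0,4)$. Then $\ln\eps$ is holomorphic in $x_1$, with $|\im\ln\eps|\leq\pi$, in the disk
\beq
\left|x_1-\frac{X}{2}\right|<\half\sqrt{X(8-X)} .
\label{disk}
\eeq
For small $X$ this disk is much larger than the physical interval $[0,X]$. Expansions in the direction of $\q$ therefore converge faster and faster as $\q\to0$. At lowest order,
\beq
|\ln\eps(\q)-\ln\ax(E)|\leq(d-1)E\qquad(E\leq2),
\label{iso}
\eeq
where $\ax(x)$ is the dispersion at $x_1=x$, $x_{\nu>1}=0$.

\subsection{Approximations}

The loop integrals in (\ref{flow}) are sensitive to the relative error on $\eps$, so we expand $\ln\eps$. An error $\delta$ on this function changes the propagator by at most a factor $e^{\pm\delta}$.

\subsubsection{Elliptic harmonic expansion}

We map $x\in[\kappa^2,4]$ onto an angle $\theta(x)\in[0,\pi]$ by
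\beq
x=\frac{\kappa^2}{{\rm dn}^2(K\theta/\pi)},
\label{map}
\eeq
and set $\theta(x)=0$ for $x<\kappa^2$. The Jacobi function dn and the complete elliptic integrals $K,K'$ have modulus $(1-\kappa^2/4)^{1/2}$. A similar change of variable is used in the computation of matrix functions.\cite{HHT} It sends the strip $|\im\theta|<h$ onto the $x$ plane cut along $(-\infty,0]$, where
\beq
\frac1h=\frac{K}{\pi K'}\leq\frac{2}{\pi^2}\ln\frac{8}{\kappa}.
\label{hdef}
\eeq
The two sides of this inequality differ by $O(\kappa^2)$.

With $\theta_\nu=\theta(x_\nu)$, the expansion reads
\beq
\ln\eps(\q)\simeq\sum_{n_1,\dots,n_d=0}^L c_\n\prod_{\nu=1}^d\cos(n_\nu\theta_\nu),
\label{elliptic}
\eeq
where the $c_\n$ are the cosine coefficients of $\ln\eps$ on $[\kappa^2,4]^d$. Whenever $x_{\max}=\max_\nu x_\nu\geq\kappa^2$, the error is at most (Appendix~\ref{app_upper})
\beq
\frac{4}{h}\ln\coth\Bigl(\frac{Lh}{2}\Bigr)\sum_{j=0}^{d-1}\Lambda_L^j+\frac{(d-1)\kappa^2}{x_{\max}},
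\label{err_elliptic}
\eeq
with $\Lambda_L=1+\ln(2L+1)$. This bound involves neither the couplings nor $k$ and $M$. At fixed $\kappa$, the coefficients obey
\begin{multline}
\partial_kc_\n=\prod_\nu\left[(2-\delta_{n_\nu,0})\int_0^\pi\frac{d\theta_\nu}{\pi}\cos(n_\nu\theta_\nu)\right]\\
\times\frac{\partial_k\Gamma^{(2)}(\q)-\partial_k\Gamma^{(2)}(0)}{\eps(\q)},
\label{flowc}
\end{multline}
where $\partial_k\Gamma^{(2)}$ is given by the second functional derivative of (\ref{flow}).

\subsubsection{Shell expansion}

Equation (\ref{elliptic}) treats the critical region as $d$-dimensional, which is wasteful in view of (\ref{disk}). We therefore choose $\delta'<\delta$ and split the Brillouin zone into two parts.

For $\kappa^2\leq E\leq\delta'/d$ we use a single variable,
\beq
\ln\eps(\q)\simeq\half\ln E+\sum_{m=0}^{n-1}\bar c_m\cos[m\theta(E)] .
\label{radial}
\eeq
With the coefficients $\bar c_m$ of Eq.~(\ref{filter}), the error is at most $\delta'+\Delta(nh)$, where
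\beq
\Delta(H)=\sum_{j=1,3,5,\dots}\frac{2}{j\sinh(jH)} .
\label{Delta}
\eeq
The inverse of this decreasing function is
\beq
H(\delta)=\ln\frac{4}{\delta}+O(\delta^2).
\label{Hdef}
\eeq

For $E>\delta'/d$ we order the components so that $x_d$ is the largest. The region of small $E$ is cut into shells $2^{-j}\leq E\leq2^{1-j}$, each covered by a bounded number of cubes in the variables $(x_1,\dots,x_{d-1},E)$. On each cube we expand $\ln\eps$ in Chebyshev polynomials. An error $\delta'$ requires a degree $O(\ln\frac{1}{\delta'})$ in $E$, but only $O(\frac1j\ln\frac{1}{\delta'})$ in the other variables. One further box covers the rest of the zone. Since $\sum_jj^{1-d}$ converges, all these pieces together need $O(\ln^d\frac{1}{\delta'})$ coefficients, independently of $\kappa$. The construction and its error bounds are given in Appendix~\ref{app_upper}.

All coefficients are linear functionals of $\ln\eps$, so that their flow equations are projections analogous to (\ref{flowc}).

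\section{Results and discussion}

To compare the shell expansion with any other scheme, we use the usual notion of continuous parametrization.\cite{DHM} A representation with $\calN$ parameters consists of a map from $\calC$ to $\mathbb R^\calN$, continuous for uniform convergence of $\eps$, together with an arbitrary rule which reconstructs a function from these $\calN$ numbers. This covers basis expansions, grids, and fits with movable poles or nodes that depend continuously on $\eps$. Let $\calN(\kappa,\delta)$ be the smallest $\calN$ for which $\ln\eps(\q)$ can be reconstructed to within $\delta$, for all $\eps\in\calC$ and all $\q$ with $\eps_0(\q)\geq\kappa^2$.

The shell expansion gives, for any $0<\delta'<\delta$,
\beq
\calN(\kappa,\delta)\leq\frac{H(\delta-\delta')}{h}+C\ln^d\frac{1}{\delta'} .
\label{upper}
\eeq
In Appendix~\ref{app_lower} we prove the two lower bounds
\beq
\calN(\kappa,\delta)\geq\frac{H(\delta)}{h}-1,\qquad
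\calN(\kappa,\delta)\geq c\ln^d\frac1\delta ,
\label{lower}
\eeq
with $c>0$. Taking $\delta'=\delta/2$ and noting that $\calN\geq1$, we obtain
\beq
\calN(\kappa,\delta)\asymp\ln\frac8\kappa\,\ln\frac1\delta+\ln^d\frac1\delta ,
\label{main1}
\eeq
where $\asymp$ means that the ratio of the two sides lies between two positive constants. The cost of criticality and the cost of the $d$-dimensional Brillouin zone are thus additive.

The leading constant can be found exactly. Since $e^H\Delta(H)$ decreases with $H$, one has $H(\delta-\delta')-H(\delta)\leq-\ln(1-\delta'/\delta)$. The choice $\delta'=\delta/\ln(8/\kappa)$ then gives
\beq
\calN(\kappa,\delta)=\frac{2}{\pi^2}H(\delta)\ln\frac8\kappa+O\left(\ln^d\frac{\ln(8/\kappa)}{\delta}\right).
\label{main2}
\eeq
For $\delta=10^{-3}$, about 3.9 parameters per decade of momentum are asymptotically necessary and sufficient, in every dimension $d\geq3$.

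We now compare with the circular harmonics of Ref.~\onlinecite{DS}. On an axis, that expansion has the form $xP(x)$, with $P$ a polynomial of degree less than $L$. Suppose it has accuracy $\delta$ on $[\kappa^2,4]$. The function $Z(x)=\ax(x)/x$ is non-increasing by (\ref{slope}), so that $|P|\leq e^\delta Z(\kappa^2)$ on this interval. Markov's inequality gives $|P'|\leq\frac23L^2e^\delta Z(\kappa^2)$, whereas $P(\kappa^2)-P(x)\geq e^{-\delta}Z(\kappa^2)-e^\delta Z(x)$. Hence
\beq
L^2\geq\frac{3}{2x}\left[e^{-2\delta}-\frac{Z(x)}{Z(\kappa^2)}\right],\qquad\kappa^2<x\leq4 .
\eeq
If $Z(x)\sim x^{-\eta/2}$ with $\eta>0$, we can take for $x$ a large fixed multiple of $\kappa^2$, and find $L\geq{\rm const}/\kappa$ with a constant depending on $\eta$. The condition on $L$ anticipated in Ref.~\onlinecite{DS} is therefore necessary, however the amplitudes are chosen. The number of circular harmonics grows at least as $\kappa^{-d}$, to be compared with $\ln(1/\kappa)$ in (\ref{main2}).

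The elliptic expansion is not optimal, but it is simpler than the shell expansion and its error bound is fully explicit. With $d=3$, $\kappa=10^{-9}$ and $L=70$, the expression (\ref{err_elliptic}) is below $10^{-3}$ wherever $\eps_0(\q)\geq10^{-12}$, i.e. down to $|\q|\simeq10^{-6}$. This holds at any coupling.

Both expansions give access to the anomalous dimension through the momentum dependence itself. The effective exponent between two momenta in the ratio $b$ is reproduced to within $2\delta/\ln b$, so that no separate treatment of the small momenta is needed above $\kappa$.

\section{Conclusion and perspectives}

We have obtained finite expansions of the exact lattice dispersion whose relative error is controlled from the zone boundary to the critical region, at any coupling. The size of the shell expansion is optimal up to a constant factor for all $\kappa$ and $\delta$, and this factor tends to one as $\kappa\to0$ at fixed $\delta$.

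Three limitations should be noted. The lower bounds concern schemes that work throughout $\calC$, and a single model may admit a shorter description. With a regulator that decays in momentum, such as the exponential one of Ref.~\onlinecite{DS}, reflection positivity is not guaranteed at $k>0$, and our proof covers only the end of the exact flow. Finally, we have bounded the error made in representing $\eps$. The errors due to closing the hierarchy of flow equations and integrating it are separate, and we have not carried out such an integration. Combining (\ref{flowc}) with the closure of Ref.~\onlinecite{BMW} would be a natural next step.

\appendix

\section{Analytic properties}
\label{app_analytic}

\subsection{Axial and diagonal directions}

Let $g_n$ be the Fourier transform of $G(n,r_2,\dots,r_d)$ with respect to $r_2,\dots,r_d$. Testing property (b) on plane waves in large boxes shows that the matrices $g_{n+n'}$ and $g_{n+n'+1}$ ($n,n'\geq0$) are positive semidefinite. Since $g_n\to0$, Hamburger's theorem gives $g_n=\int\lambda^nd\mu(\lambda)$ with a positive measure on $[0,1)$. Thus\cite{Sokal82}
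\beq
G(\q)=\int d\mu(\lambda)\frac{1-\lambda^2}{(1-\lambda)^2+\lambda x_1}.
\eeq
On each line parallel to an axis, $G(\q)$ is either positive or identically zero, so it is positive everywhere. It is non-increasing in each $x_\nu$, and (c) gives $\eps>0$ for $\q\neq0$. For $\im x_1>0$, $G$ is nonzero and its argument lies in $[-\arg x_1,0]$. Hence $\eps$ is holomorphic in the cut plane, positive for $x_1>0$, and satisfies $0\leq\im\ln\eps\leq\pi$ for $\im x_1>0$. The Herglotz representation of $\ln\eps$ is (\ref{phase}) with $y$ replaced by zero.

Now put $q_\pm=(q_1\pm q_2)/2$ and fix $q_-\in(0,\pi)$ and $q_3,\dots,q_d$. The same argument for the plane $r_1+r_2=0$, with $n=r_1+r_2$, gives a positive measure on $(-1,1)$. In terms of $z=\tan(q_+/2)$,
\beq
G\sin q_+=\int d\mu(\lambda)\frac{2(1-\lambda^2)z}{(1-\lambda)^2+(1+\lambda)^2z^2}.
\eeq
This function and its reciprocal $Y(z)$ have a positive real part for $\re z>0$, i.e. for $0<\re q_+<\pi$. By the Herglotz representation, $\re Y\geq\re(Az+B/z)$, where $A=\lim_{z\to+\infty}Y/z$ and $B=\lim_{z\to0^+}zY$. These limits are the values of $1/2G$ at $q_+=\pi$ and $0$, and both are at least $1/2G(\q=0)$. Since $1/\sin q_+=(z+1/z)/2$, it follows that
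\beq
\re\frac{\eps}{\sin q_+}\geq0 .
\eeq
The inequality is strict because $\eps>0$ for real $q_+\in(0,\pi)$. As $\re\sin q_+>0$, the function $\ln\eps$ is holomorphic in the strip, with $|\im\ln\eps|\leq\pi$. The same holds with $q_+$ and $q_-$ exchanged.

\subsection{Continuation in two variables}

We use the following case of the cross theorem.\cite{JP} Suppose that $f(t,t')$, defined for $t,t'>0$, extends holomorphically to $\mathbb C\setminus(-\infty,0]$ in either variable when the other is positive. Then it extends holomorphically to
\beq
\Omega=\{|\arg t|+|\arg t'|<\pi\}.
\eeq
The extension takes no new value $a$, as one sees by applying the theorem to $1/(f-a)$. Note that a point with $\im t>0>\im t'$ belongs to $\Omega$ exactly when $\im(t\,\overline{t'})>0$.

We obtain two continuations of $\ln\eps$, both with $|\im\ln\eps|\leq\pi$. The axial one has $t,t'=\tan^2(q_{1,2}/2)$, and the diagonal one has $t,t'=\tan^2(q_\pm/2)$. Both are symmetric in $t$ and $t'$. Axial and diagonal continuations were glued together in Ref.~\onlinecite{Qiu}, along circles and in the scaling limit. Here this is done on the lattice itself.

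Let $q_2\in(0,\pi]$ and $q_1=a+ib$ with $|a|<q_2$, and evaluate the diagonal continuation at $(q_2\pm q_1)/2$. Since $\tan\arg\tan(q/2)=\sinh(\im q)/\sin(\re q)$, the point lies in $\Omega$ when
\beq
\sinh^2\frac b2<\sin\frac{q_2+a}{2}\,\sin\frac{q_2-a}{2}.
\eeq
This is the condition $|x_1|<x_2$. Being even in $q_1$, $\ln\eps$ is holomorphic in $x_1$ in that disk, and real on its real diameter. Therefore $\chi(s)=0$ for $s<x_2$, which proves (\ref{phase}) by symmetry.

\subsection{Level sets of the bare dispersion}

Write $x_{1,2}=X/2\pm2\omega$ and $\gamma=1-X/4\in(0,1)$. The disk (\ref{disk}) is $|\omega|^2<1-\gamma^2$, and the physical interval is $|\omega|\leq1-\gamma$.

In the axial continuation, $t=x_1/(4-x_1)$ and $t'=x_2/(4-x_2)$. For $\im\omega>0$ one has $\im t>0>\im t'$ and
\beq
\im(t\,\overline{t'})=\frac{4\,\im x_1\,(4X-|x_1|^2-|x_2|^2)}{|4-x_1|^2|4-x_2|^2}.
\eeq
The factor in parentheses equals $8(1-\gamma^2-|\omega|^2)$. This continuation therefore covers the disk, except for the two real segments $|\omega|\geq1-\gamma$.

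For the diagonal continuation, let $c_\pm=\cos q_\pm$. Then $c_+c_-=\gamma$ and $(1-c_+^2)(1-c_-^2)=\omega^2$, so that $c_\pm$ are the roots of
\beq
c^2-\sqrt{(1+\gamma)^2-\omega^2}\;c+\gamma=0,
\eeq
and $t,t'=(1-c_\pm)/(1+c_\pm)$. Let $\omega$ lie in the half-disk $\re\omega>0$. If the roots are real, they are positive and $\omega^2>0$. Both then lie in $(0,1)$, and $t,t'>0$. Otherwise we may assume $\im c_+<0$, so that $\im t>0>\im t'$ and
\beq
\im(t\,\overline{t'})=\frac{-2\,\im c_+\,(1-\gamma)(1+\gamma/|c_+|^2)}{|1+c_+|^2|1+c_-|^2}>0 .
\eeq
The whole half-disk is thus mapped into $\Omega$. Because the continuation is symmetric in the two roots, it is holomorphic in $\omega$, including where the roots coincide. It agrees with the axial continuation on $(0,1-\gamma)$, hence on their connected common domain. This removes the right segment, and the symmetry $\omega\to-\omega$ removes the left one, which proves (\ref{disk}).

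Finally, regard $\ln\eps$ as a function $f$ of $\zeta=\omega^2/(1-\gamma^2)$ in the unit disk. Physical points have $0\leq\zeta\leq\zeta_0=(1-\gamma)/(1+\gamma)$. For real $\zeta'$, the function $\tanh\frac14[f(\zeta)-f(\zeta')]$ has modulus at most one. The Schwarz-Pick lemma gives, for two physical points,
\beq
|f(\zeta)-f(\zeta')|\leq4\,{\rm artanh}\,\zeta_0=-2\ln(1-X/4).
\eeq
This is at most $X$ for $X\leq2$. Equation (\ref{iso}) follows from $d-1$ moves $(x_1,x_\nu)\to(x_1+x_\nu,0)$.

\section{Error bounds}
\label{app_upper}

\subsection{Elliptic harmonics}

Let $f=\sum_{m\geq0}c_m\cos m\theta$ have real coefficients and be holomorphic for $|\im\theta|<h$, with $|\im f|\leq A$. Its boundary value satisfies
\beq
\psi(\alpha)\equiv-\im f(\alpha+ih)=\sum_{m\geq1}c_m\sinh(mh)\sin m\alpha ,
\label{bv}
\eeq
so that
\beq
|c_m|\leq\frac{4A}{\pi\sinh(mh)}\qquad(m\geq1).
\label{coef}
\eeq
By (\ref{phase}) this applies to $\ln\eps$ in each $\theta_\nu$, with $A=\pi$. The truncation $\Pi_\nu$ at order $L$ in that variable makes an error at most $\sum_{m>L}4/\sinh(mh)\leq(4/h)\ln\coth(Lh/2)$. The Dirichlet kernel is bounded by $\min(2L+1,\pi/|\theta|)$, so that $\Pi_\nu$ has norm at most $\Lambda_L$ for the uniform norm. The identity
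\beq
1-\Pi_1\cdots\Pi_d=\sum_\nu\Pi_1\cdots\Pi_{\nu-1}(1-\Pi_\nu)
\eeq
gives the first term of (\ref{err_elliptic}). By (\ref{slope}), the second term bounds the effect of replacing each $x_\nu$ by $\max(x_\nu,\kappa^2)$.

\subsection{Critical region}

The function $\half\ln x$ corresponds to $\chi=\half$ and $y=0$ in (\ref{phase}). Hence $f=\ln\ax-\half\ln x$ satisfies $|\im f|\leq\pi/2$, and we can use Akhiezer's method.\cite{Akhiezer} Define
\beq
\beta_m=\sum_{l\geq0}\frac{1}{\sinh[(m+2nl)h]},
\eeq
\beq
\calK(\alpha)=\sin(n\alpha)\sum_{j\in\mathbb Z}\beta_{n+|j|}\cos j\alpha .
\eeq
The sine coefficients of $\calK$ are $\beta_{n+|m-n|}-\beta_{2n+m}$, which equal $1/\sinh(mh)$ for $m\geq n$. By (\ref{bv}),
\beq
f(\theta)-\sum_{m<n}\bar c_m\cos m\theta=\int_{-\pi}^\pi\frac{d\alpha}{\pi}\,\calK(\alpha-\theta)\psi(\alpha),
\label{rem}
\eeq
where
\beq
\bar c_m=c_m\left[1-(\beta_{2n-m}-\beta_{2n+m})\sinh(mh)\right].
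\label{filter}
\eeq
The sequence $\beta_m$ is convex and decreases to zero, so the cosine series in $\calK$ is non-negative. Then
\beq
\int_{-\pi}^\pi|\calK|\,d\alpha=\int_{-\pi}^\pi\calK\,{\rm sgn}(\sin n\alpha)\,d\alpha=2\Delta(nh),
\eeq
and (\ref{rem}) is at most $\Delta(nh)$ in modulus. Together with (\ref{iso}), this gives the error stated for (\ref{radial}).

\subsection{Shells}

Consider the shell $\rho\leq E\leq2\rho$, with $\rho=2^{-j}$ small and $x_d=x_{\max}$. In the variables $(x_1,\dots,x_{d-1},E)$, cover it by a bounded number of cubes of side $2l=\rho/2d^2$ which meet the shell and lie in $x_1,\dots,x_{d-1}\geq0$. On these cubes $x_d\geq\rho/2d$ and $E\leq3\rho$. Write each variable as its central value plus $l\cos\theta$. The strip $|\im\theta|<h'$ is then mapped into a disk of radius $le^{h'}$ about the central value.

Varying $E$ alone amounts to varying $x_d$, and (\ref{phase}) allows $h'=\ln2d$. Varying $x_i$ alone keeps $X=x_i+x_d\in[\rho/2d,3\rho]$ fixed. The disk (\ref{disk}) has radius at least $\sqrt{\rho/2d}$, and its center is within $3\rho$ of the central value of $x_i$. We may therefore take $h'=\frac13\ln(1/\rho)$ for $\rho\leq\rho_0$, where $\rho_0$ depends only on $d$. The remaining region $E\geq\rho_0$ lies in the box $[0,4]^{d-1}\times[\rho_0/d,4]$ of the variables $x_\nu$. There (\ref{phase}) allows a fixed $h'>0$ in every variable.

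On each cube or box, (\ref{coef}) can be applied to any one variable before integrating over the others. This gives
\beq
|c_\m|\leq C\exp(-\max_\nu m_\nu h'_\nu)\qquad(\m\neq0).
\eeq
The terms with $\max_\nu m_\nu h'_\nu>T$ sum to at most
\beq
Ce^{-T/2}\sum_\m e^{-\sum_\nu m_\nu h'_\nu/2d}\leq C'e^{-T/2},
\eeq
which is less than $\delta'$ for some $T=O(\ln\frac{1}{\delta'})$. We keep $O(T^d)$ terms in the outer box and $O(T(1+T/j)^{d-1})$ in the $j$th shell. Only $j=O(T)$ occurs for $E>\delta'/d$, so the total is $O(T^d)$ for $d\geq3$. Adding the $n=\lceil H(\delta-\delta')/h\rceil$ coefficients of (\ref{radial}) gives (\ref{upper}).

\section{Lower bounds}
\label{app_lower}

Let $\eps_w\in\calC$ depend continuously on a unit vector $w\in\mathbb R^{\calN+1}$. By the Borsuk-Ulam theorem, any representation with $\calN$ parameters assigns the same parameters to some pair $\eps_{\pm w}$.\cite{DHM} Its error thus satisfies
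\beq
2\delta\geq\min_w\max_{E\geq\kappa^2}|\ln\eps_w-\ln\eps_{-w}| .
\label{borsuk}
\eeq
We construct one such family for each bound in (\ref{lower}).

\subsection{Dependence on the range of scales}

Divide an interval $[s_-,s_+]\subset(0,\infty)$ into $\calN+1$ consecutive pieces with lengths proportional to $w_j^2$, and put $\sigma(s)={\rm sgn}\,w_j$ on the $j$th piece. Define
\beq
\eps_w=E\exp\int_{s_-}^{s_+}\frac{1+\sigma(s)}{2(E+s)}\,ds=E+\sum_j\frac{a_jE}{E+s_j}.
\eeq
The exponential is a rational function with interlacing poles and zeros, so that $a_j,s_j>0$. This is the dispersion of $\phi$ in a nearest-neighbor Gaussian model with local potential
\beq
\half\phi^2+\half\sum_j(\sqrt{s_j}\,\psi_j-\sqrt{a_j}\,\phi)^2 ,
\eeq
and therefore $\eps_w\in\calC$. Extend $\sigma$ to $(0,\infty)$ without new sign changes. On $[\kappa^2,4]$, the function $\half\ln(\eps_w/\eps_{-w})$ equals
\beq
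f_\sigma(E)=\half\int_0^\infty ds\,\sigma(s)\left(\frac{1}{E+s}-\frac{1}{1+s}\right)
\eeq
up to a constant and an error $O(s_-/\kappa^2+1/s_+)$, which can be made arbitrarily small.

We claim that $\max|f_\sigma-a|\geq\Delta(nh)$ for any constant $a$, where $n=\calN+1$. This is Zolotarev's alternation argument.\cite{Akhiezer} We may assume $\sigma=1$ near $s=0$. Since $\sigma$ has at most $\calN$ sign changes, $\sqrt E\,e^{f_\sigma-a}$ is rational, with numerator and denominator of degrees at most $\lceil\calN/2\rceil$ and $\lfloor\calN/2\rfloor$.

The map (\ref{map}) sends the segment $\theta=\alpha+ih$, $0<\alpha<\pi$, monotonically onto the negative axis. For the particular choice $\sigma_*={\rm sgn}(\sin n\alpha)$, which has $\calN$ sign changes, Eq.~(\ref{bv}) gives
\beq
f_{\sigma_*}-a_*=\pm\sum_{j\ {\rm odd}}\frac{2\cos(jn\theta)}{j\sinh(jnh)}
\eeq
for some constant $a_*$. This function takes the values $\pm\Delta(nh)$ alternately at $\theta=0,\pi/n,\dots,\pi$. If the claim were false, the rational functions associated with $\sigma$ and $\sigma_*$ would be distinct and would cross $n$ times. This is impossible, as their difference has a numerator of degree at most $n-1$.

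Equation (\ref{borsuk}) now gives $\delta\geq\Delta((\calN+1)h)$, which is the first bound in (\ref{lower}).

\subsection{Dependence on the accuracy}

Let $W_n(\r)$ be the number of $n$-step nearest-neighbor walks from $0$ to $\r$. For $0<z<1/2d$, $G_z=\sum_nz^nW_n$ is proportional to a free massive propagator. Positive combinations of products $G_{z_1}(\r)\cdots G_{z_d}(\r)$ satisfy (a)--(c), being propagators of sums of on-site products of independent free fields. We show that these products span many directions.

{\it Linear independence.} Let $p=d-1$ and let $J\geq d$ be an integer. We claim that the functions
\beq
W_s(\r)\prod_{a=1}^pW_{s+2j_a}(\r),
\label{products}
\eeq
with $d^2J\leq s<2d^2J$ and $J\geq j_1>\dots>j_p\geq1$, are linearly independent. Their number is $D=d^2J\binom Jp\geq cJ^d$.

Take the largest $s$ appearing in a linear relation, and restrict the relation to the sites with $r_\nu\geq0$ and $\sum_\nu r_\nu=s$. The terms with smaller $s$ vanish there, and
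\beq
W_{s+2j}=\frac{(s+2j)!}{\prod_\nu r_\nu!}\,P_j,\quad
P_j=\sum_{|\m|=j}\prod_\nu\frac{1}{m_\nu!\,(r_\nu+1)_{m_\nu}},
\eeq
where $m_\nu$ counts the backward steps in direction $\nu$ and $(r+1)_m=(r+1)\cdots(r+m)$. We obtain a relation among the products $P_{j_1}\cdots P_{j_p}$. After clearing denominators, it is a polynomial in $r_1,\dots,r_p$ of degree at most $dpJ\leq s$. It vanishes at all integer points of a simplex of side $s$, hence identically.

Among the tuples $(j_a)$ in the relation, select those with the largest $\sum_aj_a$, and among these one with the smallest $\sum_aj_a^2$. Define positive integers $l_i$ by $l_1+\dots+l_i=j_{d-i}$. Expand about $r_i=-l_i$ ($i\leq p$), where $r_d>0$, and consider the coefficient of
\beq
\prod_{i=1}^p(r_i+l_i)^{-(d-i)} .
\label{monomial}
\eeq
A term of $P_j$ has at most simple poles at this point. It has a pole in all $r_i$ with $i\in I$ only if $j\geq\sum_{i\in I}l_i$. If a tuple $(j'_a)$ contributes to (\ref{monomial}) with pole sets $I_1,\dots,I_p$, each $i$ must belong to at least $d-i$ of them. Therefore
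\beq
\sum_aj'_a\geq\sum_i(d-i)\,l_i=\sum_aj_a .
\eeq
By our choice, equality holds. Each $i$ then belongs to exactly $d-i$ sets, and $j'_a=\sum_{i\in I_a}l_i$. It follows that
\beq
\sum_a(j'_a)^2\leq\sum_{i,i'}l_il_{i'}\min(d-i,d-i')=\sum_aj_a^2 .
\eeq
Again equality holds, which forces the sets to be nested. Thus $I_a=\{1,\dots,d-a\}$ and $j'_a=j_a$. A single product of terms contributes, and its residues are nonzero. This contradicts the relation and proves the claim.

{\it Singular values.} The functions (\ref{products}) are supported in $\sum_\nu|r_\nu|<2d^2J$. Their values on these sites form an integer matrix ${\cal A}$ with $D$ independent columns and norm at most $e^{CJ}$. Since $\det{\cal A}^T{\cal A}\geq1$, at least $D/2$ singular values of ${\cal A}$ are not smaller than $e^{-CJ}$.

To pass from $W_n$ to $G_z$, interpolate $G_z(\r)$ in $z$ at the points $z_m=m\bar z/Q$, with $m=1,\dots,Q$ and $\bar z=1/32d$. Since $|G_z(\r)|\leq2$ for $|z|\leq8\bar z$, Hermite's formula bounds the error on the circle $|z|=\bar z$ by $3(2/7)^Q$. The Lagrange polynomials are bounded there by $(4e)^Q$. Extracting the coefficient of $z^n$ gives
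\beq
\Bigl|W_n-\sum_m\alpha_{nm}G_{z_m}\Bigr|\leq\frac{3(2/7)^Q}{\bar z^n},\quad
|\alpha_{nm}|\leq\frac{(4e)^Q}{\bar z^n}.
\eeq
Let ${\cal B}$ be the matrix of values, on the same sites, of the $Q^d$ products $F_\m=G_{z_{m_1}}\cdots G_{z_{m_d}}$. Then ${\cal A}$ equals ${\cal B}$ times a matrix of norm at most $e^{C(J+Q)}$, up to an error of norm at most $e^{CJ}(2/7)^Q$. We take for $Q$ a sufficiently large fixed multiple of $J$. At least $D/2$ singular values of ${\cal B}$ then exceed $e^{-CJ}$, with a new constant $C$.

{\it The family $\eps_w$.} Choose the smallest $J\geq d$ with $D/2\geq\calN+2$, so that $J\leq C\calN^{1/d}$. There is a space of vectors $w$, of dimension $\calN+1$, for which $\sum_\m w_\m F_\m$ vanishes at $\q=0$ and has $\ell^2$ norm at least $e^{-CJ}|w|$. For $|w|=1$, let $\eps_w\in\calC$ be the dispersion of
\beq
G_w=\sum_\m(2+w_\m)F_\m .
\eeq
One has $2^{-d}\leq G_w(\q)\leq CQ^d$. By Parseval's identity, $|G_w(\q)-G_{-w}(\q)|\geq e^{-CJ}$ at some $\q$. The $F_\m(\r)$ decay at a fixed exponential rate, so this difference is holomorphic in $x_1$, and bounded by $CQ^d$, in a fixed neighborhood of $[0,4]$. By the two-constants theorem, the same lower bound holds, with a larger $C$, at a point with $x_1\geq1\geq\kappa^2$. Since $G_w$ and $G_{-w}$ agree at $\q=0$ and $\eps_{\pm w}\leq2^d$, we find at that point
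\beq
|\ln\eps_w-\ln\eps_{-w}|\geq\frac{|G_w-G_{-w}|}{2^dG_wG_{-w}}\geq e^{-C'J}.
\eeq
Equation (\ref{borsuk}) gives $\ln(1/\delta)\leq C\calN^{1/d}$, which is the second bound in (\ref{lower}).

\end{document}
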